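\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Lemma*}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\defn}[1]{{\bf #1}}
\newcommand{\vx}[1]{\langle #1\rangle}
\newcommand{\hsw}{h_{\mathrm{sw}}}
\newcommand{\hse}{h_{\mathrm{se}}}
\newcommand{\hnw}{h_{\mathrm{nw}}}
\newcommand{\hne}{h_{\mathrm{ne}}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Des}{Des}

\begin{document}

\title[Schubert polynomials on a cylinder]
{Schubert polynomials, pipe dreams, and equivariant classes on a cylinder}
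\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double Schubert polynomials can be computed by divided differences, by pipe dreams, or as classes of matrix Schubert varieties. We extend this threefold equality from matrices over a field to rectangular matrices over a power series ring, with Iwahori subgroups in place of Borel subgroups and with loop rotation included. The recursion gains a raising operator, and the pipe dreams wind around a cylinder. The new polynomials form a basis and obey Knutson's co-transition formula. The equality also holds in $K$-theory. It comes from a reduced, shellable Gr\"obner degeneration whose components are the cylindric pipe dreams.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Overview}\label{sec:overview}

Fix integers $1\le m\le n$ and an algebraically closed field $\kk$ of any characteristic, and put $\cO=\kk[[t]]$. Let $W$ be the set of injections $w:\ZZ\to\ZZ$ such that
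$$ w(i+m)=w(i)-n \quad\text{for all } i,\qquad w(1),\dots,w(m)>0. $$
We record $w$ by its \defn{window} $[w(1),\dots,w(m)]$, a list of positive integers with distinct residues modulo $n$. We study three families in $\ZZ[x_1,\dots,x_m,y_1,\dots,y_n,\hbar]$ indexed by $W$, keeping the letters used by Knutson \cite{Kn19}.
\begin{enumerate}
\item {\em Cylindric Schubert polynomials $A_w$.} These are computed by divided differences and one raising operator (\S\ref{sec:A}).
\item {\em Cylindric pipe dream polynomials $C_w$.} These are sums over a set $\PD(w)$ of pipe dreams drawn on a cylinder (\S\ref{sec:C}).
\item {\em Orbit classes $G_w$.} These are the equivariant classes of the closures $X_w$ of the Iwahori double orbits of full rank in $M_{m\times n}(\cO)$. The variable $\hbar$ records loop rotation (\S\ref{sec:G}).
\end{enumerate}

\begin{Theorem}\label{thm:main}
For all $m\le n$ and all $w\in W$, we have $A_w=C_w=G_w$.
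\end{Theorem}

When $m=n$ and the window is a permutation of $1,\dots,n$, the three definitions are the classical ones \cite{LS,BeB,Fu,KM05}, and we recover \cite[Theorem 1.1]{Kn19}. These permutations index the orbits of invertible matrices. The remaining, infinitely many, elements of $W$ account for the matrices whose determinant is nonzero but divisible by $t$.

The equality lifts to schemes and to $K$-theory. Below, $I_w$ is the ideal of $X_w$, and $z_c$ is the coordinate attached to a cell $c$ of the cylinder.

\begin{Theorem}\label{thm:groebner}
For every $w\in W$ and every antidiagonal term order,
$$ \init I_w=\bigcap_{D\in\PD(w)}(z_c: c\in D). $$
The simplicial complex of this ideal is shellable, and $X_w$ is normal and Cohen--Macaulay.
\end{Theorem}

\begin{Theorem}\label{thm:K}
The $K$-theoretic families $A'_w$, $C'_w$, $G'_w$ of \S\ref{sec:K} coincide.
\end{Theorem}

\subsection*{The cylinder}
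Index the \defn{squares} of the plane by $\ZZ^2$ in matrix coordinates. A \defn{cell} is an orbit of squares under $\tau(i,j)=(i+m,j-n)$. For $1\le i\le m$ and $1\le j\le n$, the square $(i+am,j+bn)$ has \defn{level} $a+b$. It is \defn{positive} if its level is at least $0$, and \defn{negative} otherwise. So the positive cells are represented by the $(i,j)$ with $1\le i\le m$ and $j\ge1$. We set
$$ x_{i+m}=x_i+\hbar,\qquad y_{j+n}=y_j-\hbar, $$
which makes $x_i-y_j$ a function of the cell of $(i,j)$. The \defn{quadrant} at $(p,q)$ consists of the squares weakly Northwest of $(p,q)$. Only finitely many of them are positive.

The \defn{rooks} of $w$ are the squares $(i,w(i))$. Let $r_w(p,q)$ be the number of rooks in the quadrant at $(p,q)$, and write $u\ge w$ if $r_u\le r_w$ everywhere. The \defn{Rothe diagram} of $w$ is the set of positive cells $(i,j)$ with $j<w(i)$ and $j\ne w(i')$ for all $i'<i$. Its size is $\ell(w)$. A rook is \defn{exposed} if its quadrant contains no other rook.

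\begin{Lemma*}[The cylindric co-transition formula]
Let $(i,w(i))$ be an exposed rook of $w$. For each $P\in\{A,C,G\}$,
$$ (x_i-y_{w(i)})\,P_w=\sum\big\{P_u\ :\ u>w,\ \ell(u)=\ell(w)+1,\ u(i)\ne w(i)\big\}. $$
\end{Lemma*}

The proof in \cite{Kn19} descends from the longest permutation, and $W$ has no longest element. The cylinder also has no first row at which to start reading a pipe dream. We therefore use the hyperplane section behind the co-transition formula to induct on tilings, and we read pipe dreams through height functions.

\subsection*{Earlier work}
The classical cases of Theorems \ref{thm:groebner} and \ref{thm:K} are due to Fulton, Fomin--Kirillov and Knutson--Miller \cite{Fu,FK,KM04,KM05}. For matrices over a field, the theory has since been extended in several directions. These include symmetric and skew-symmetric matrices \cite{HMP}, Schwartz--MacPherson classes \cite{KZ}, and the $K$-theoretic co-transition recurrence for pipe dreams \cite{We}. Marberg and Pawlowski use the co-transition hyperplane to compute initial ideals \cite{MP}.

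Affine Schubert polynomials \cite{Lee} and the affine Gr\"obner geometry of \cite{EH} concern the finite-codimensional Schubert varieties of the affine flag variety. Other periodic pipe dreams describe positroid varieties \cite{Sn,SXZ}. Our orbits, for $m=n$, lie over the \emph{finite-dimensional} Schubert cells, and their closures include matrices whose determinant vanishes to higher order. The coarser orbits of $GL_m(\cO)\times GL_n(\cO)$ were studied by Docampo \cite{Do}. Their closures include the principal components of jet schemes of determinantal varieties; see \cite{Jo,GJS,XZ} for work on their initial complexes and Hilbert series. Those closures sit among the $X_w$ as determinantal varieties sit among matrix Schubert varieties. Techniques that we borrow are credited where they are used.

\section{The cylindric Schubert polynomials $(A_w)$}\label{sec:A}

For $1\le i<m$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $\partial_iP=(P-s_iP)/(x_i-x_{i+1})$. Let $ws_i$ be $w$ with entries $i$ and $i+1$ of its window exchanged, and put
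$$ w^\downarrow=[\,w(m)+n,\ w(1),\dots,w(m-1)\,]. $$
The polynomials $A_w$ are defined by three rules.
\begin{itemize}
\item[(A1)] If $n\ge w(1)>\dots>w(m)$, then $A_w=\prod_{i=1}^m\prod_{j=1}^{w(i)-1}(x_i-y_j)$.
\item[(A2)] If $w(i)>w(i+1)$ with $1\le i<m$, then $A_{ws_i}=\partial_iA_w$.
\item[(A3)] $A_{w^\downarrow}=\prod_{j=1}^n(x_1-y_j)\cdot A_w(x_2,\dots,x_m,x_1+\hbar)$.
\end{itemize}
At most one family obeys these rules. Indeed, (A2) reduces us to decreasing windows, and a decreasing window either falls under (A1) or equals $u^\downarrow$ for a window $u$ with smaller sum. Existence will follow in \S\ref{sec:G}, where we check the rules for $(G_w)$. Rule (A3) has the shape of the raising operator of Knop and Sahi \cite{Knop,Sa}.

For example, let $m=n=2$, $\varphi=(x_1-y_1)(x_1-y_2)$ and $\sigma=x_1+x_2-y_1-y_2$. Then
$$ A_{[1,2]}=1,\quad A_{[4,1]}=\varphi,\quad A_{[1,4]}=\sigma,\quad A_{[6,1]}=\varphi\,(\sigma+\hbar),\quad A_{[1,6]}=\sigma(\sigma+\hbar). $$

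Write $P|_u$ for the result of the substitution $x_i\mapsto y_{u(i)}$. The following properties are also proved in \S\ref{sec:G}.

\begin{Proposition}\label{prop:basis}
We have $A_w|_u=0$ unless $u\ge w$, and $A_w|_w=\prod(y_{w(i)}-y_j)\ne0$, the product being over the Rothe diagram of $w$. The $A_w$ form a basis of $\ZZ[x,y,\hbar]$ over $\ZZ[y,\hbar]$.
\end{Proposition}

\section{The cylindric pipe dream polynomials $(C_w)$}\label{sec:C}

A finite set $E$ of positive cells determines a periodic tiling of the plane. Put a \defn{cross} on each square that is negative or lies in a cell of $E$. On every other square put an \defn{elbow}, which joins West to North and South to East. Orient the strands to run North and East, and call $j-i$ the \defn{time} of the square $(i,j)$. A strand visits exactly one square at each time.

For each $a\in\ZZ$, one strand arrives from the far West along row $a$. This is \defn{pipe} $a$, and its label is $a$. Every other strand gets the label $\infty$. Such a strand is in positive squares at all early enough times, so it comes from the far South.

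Each pipe $a$ eventually runs North through negative squares, in some column $w(a)$. If it did not, it would stay in positive squares forever. The $\tau$-invariant quantity $ni+mj$ would be bounded along that part of the pipe, since among elbows it changes by $m-n\le0$ every two steps. The pipe would then pass through an edge and a translate of that edge, and so be periodic, which its horizontal beginning forbids. The resulting function $w$ lies in $W$.

We call $E$ a \defn{pipe dream for $w$} if at every cross the horizontal strand has a strictly smaller label than the vertical one. Let $\PD(w)$ be the set of these; it is finite by Theorem \ref{thm:groebner}. Define
$$ C_w=\sum_{D\in\PD(w)}\ \prod_{(i,j)\in D}(x_i-y_j). $$

For example, take $m=n=2$ and $D=\{(2,1)\}$. Pipe $2$ visits the squares
$$ (2,1),\ (2,2),\ (1,2),\ (1,3),\ (0,3),\ (-1,3),\ (-1,4) $$
and then leaves along column $4$. It passes through the cell $(2,1)$ once horizontally and once vertically, and $D\in\PD([1,4])$. The four pipe dreams for $[1,6]$ consist of one of $(1,2),(2,1)$ together with one of $(1,3),(2,2)$. Their total weight is $\sigma(\sigma+\hbar)$.

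\begin{Lemma}\label{lem:count}
If $D\in\PD(w)$, then no two strands cross twice, and $|D|=\ell(w)$.
\end{Lemma}

\begin{proof}
Between consecutive times the strands are ordered from Northwest to Southeast. Two strands exchange places exactly when they cross, and the horizontal one passes to the Southeast side. A second crossing would therefore have the larger label horizontal.

In the distant past, pipe $a$ is Northwest of any given strand of larger label. In the distant future it is Southeast of that strand exactly when the strand leaves along a column $j<w(a)$. Each column is the exit of one strand. So the crosses correspond bijectively to the pairs $(a,j)$ with $j<w(a)$ and $j\ne w(a')$ for all $a'<a$. This bijection commutes with $\tau$. It sends the cross on a negative square $(a,j)$ to the pair $(a,j)$. Hence it matches $D$ with the Rothe diagram.
\end{proof}

If $m=n$ and the window is a permutation, then the pipes $1,\dots,n$ meet positive squares only in rows and columns $1,\dots,n$. By the bijection just given, every cell of $D$ is a crossing of two of these pipes. So we recover the usual pipe dreams.

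\subsection*{Heights}
A \defn{labeling} puts an element of $\ZZ\cup\{\infty\}$ on each edge of the grid, so that the labels on the North and East edges of a square are those on its West and South edges, in some order. Fix $p\in\ZZ$, and call an edge \defn{occupied} if its label is at most $p$. The \defn{height} $h=h_p$ is a function on the vertices of the grid, defined up to a constant as follows. It increases by $1$ when we walk East along an occupied edge or North along an unoccupied edge. It is unchanged by the other steps East or North.

Write $\hsw,\hse,\hnw,\hne$ for the heights at the corners of a square. A check of the four possible occupancies of the two incoming edges gives:
\begin{align}
\text{if the labels turn, as at an elbow,}&\qquad \hne=\hsw+1;\label{eq:turn}\\
\text{if the smaller label leaves to the East,}&\qquad \hne=\max(\hnw,\hse);\label{eq:max}\\
\text{West label}\le\text{South label}\ \iff&\qquad \hsw=\min(\hnw,\hse)\ \text{ for all }p.\label{eq:min}
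\end{align}

Let $\vx{a,b}$ be the Northeast corner of the square $(a,b)$. For the labeling given by the strands of $D\in\PD(w)$, we normalize
\begin{equation}\label{eq:height}
h^D_p\vx{a,b}=p+1-a-k_p\vx{a,b},
\end{equation}
where $k_p\vx{a,b}$ counts the pipes of label at most $p$ that leave row $a$ Northward in a column greater than $b$. For $a\le p+1$, the height thus counts those that leave in a column at most $b$. If $\vx{a,b}$ is a corner of a negative square, then the whole quadrant at $(a-1,b)$ consists of crosses. Hence
\begin{equation}\label{eq:boundary}
h^D_p\vx{a,b}=\min\big(p+1-a,\ r_w(p,b)\big)\qquad\text{at all corners of negative squares.}
\end{equation}

An \defn{antidiagonal} is a sequence of squares, each strictly North and strictly East of the one before. Let $r_E(p,q)$ be the greatest length of an antidiagonal of elbows of the tiling $E$ in the quadrant at $(p,q)$. The next lemma provides a cylindric Demazure product.

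\begin{Lemma}\label{lem:demazure}
Every finite set $E$ of positive cells contains a canonical pipe dream $E^\circ$, equal to $E$ if $E$ is a pipe dream. The element $\delta(E)\in W$ with $E^\circ\in\PD(\delta(E))$ satisfies $r_{\delta(E)}=r_E$.
\end{Lemma}

\begin{proof}
Fix $p$. Label the rows $a\le p$ from the bottom up, each from West to East. Start with $\infty$ below row $p$ and with $a$ at the far West of row $a$. At an elbow let the labels turn. At a cross send the smaller label East and the larger North.

For $p'<p$, replacing all labels greater than $p'$ by $\infty$ gives the labeling for $p'$. So these labelings have a limit as $p\to\infty$. It obeys the same rules, and $\tau$ acts on it by adding $m$ to the labels.

Let $E^\circ$ consist of the cells of $E$ whose West label is less than their South label. The same inequality holds at negative squares, and at the remaining cells of $E$ the labels turn. So the labels are those of the strands of $E^\circ$, which is therefore a pipe dream. If $E$ is a pipe dream, then its own strand labels obey the rules, so $E^\circ=E$.

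Now let $h=h^{E^\circ}_p$. We have $h\vx{p+1,b}=0$, and for each $a\le p$ we have $h\vx{a,b}=0$ when $b\ll0$. Equation \eqref{eq:turn} holds at the elbows of $E$, and \eqref{eq:max} holds at its crosses. These are the boundary values and the recursion for the length of a longest antidiagonal of elbows in rows $a,\dots,p$ and columns at most $b$. Take $b=q$ and $a\ll0$, and apply \eqref{eq:boundary}.
\end{proof}

\section{The orbit classes $(G_w)$}\label{sec:G}

Let $M=M_{m\times n}(\cO)$. A matrix $Z=\sum_sZ_st^s\in M$ \defn{unfolds} to the $\ZZ\times\ZZ$ block Hankel matrix $\widetilde Z$ whose block in position $(a,b)$ is $Z_{a+b}$. Its entries are constant on cells and vanish on negative cells. So $M$ has coordinate ring $S=\kk[z_c: c\text{ a positive cell}]$. Let $r_Z(p,q)$ be the rank of the quadrant of $\widetilde Z$ at $(p,q)$.

Let $\cB_-\subset GL_m(\cO)$ and $\cB_+\subset GL_n(\cO)$ be the Iwahori subgroups of matrices that are lower, respectively upper, triangular modulo $t$. They act on $\widetilde Z$ by triangular row and column operations, so they preserve $r_Z$. We call a subset or an ideal \defn{stable} if both groups preserve it.

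Identify $w\in W$ with the matrix that has $t^s$ in position $(i,j)$ when $w(i)=j+sn$, and zeros elsewhere. Its unfolding has $1$s exactly at the rooks. An entry $t^s$ in position $(i,j)$ contributes
\begin{equation}\label{eq:contribution}
\max\Big(0,\ \Big\lfloor\frac{p-i}m\Big\rfloor+\Big\lfloor\frac{q-j}n\Big\rfloor+1-s\Big)
\end{equation}
to $r_w(p,q)$. The \defn{degree} of $w$ is the sum of the exponents $s$. Put $O_w=\cB_-w\cB_+$. Let $I_w\subset S$ be the ideal of polynomials vanishing on $O_w$, and let $X_w$ be its zero set.

\begin{Lemma}\label{lem:orbits}
\begin{enumerate}
\item The matrices of rank $m$ form the disjoint union of the $O_w$.
\item If all exponents in $w$ are less than $N$, then $O_w$ is the preimage of an orbit in $M/t^NM$, of codimension $\ell(w)$. Its normal space at $w$ is spanned by the cells of the Rothe diagram.
\item The minimal primes of a finitely generated stable ideal have the form $I_w$.
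\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose a nonzero entry of $\widetilde Z$ that is the only nonzero entry in its quadrant. The two groups clear the rest of the corresponding row and column of $Z$ and scale the pivot to a power of $t$. Now induct on $m$. The orbits are distinct because $r_w$ determines $w$.

(2) We have $t^NM\subseteq w\cdot tM_{n\times n}(\cO)$, so $w+t^NM\subseteq w\cB_+$. The stabilizer of $w$ modulo $t^N$ is smooth, being isomorphic to an open subset of the linear space $\{(g,h):gw=wh\}$. So the tangent space to the orbit is the image of the Lie algebra. It is spanned by the cells weakly South of a rook in its column or weakly East of a rook in its row.

(3) The groups act through connected groups on $M/t^NM$, so each component $X$ of the zero set is stable. Being the preimage of a subvariety of some $M/t^NM$, it contains matrices of rank $m$. The degree of $w$ is the least valuation of a maximal minor on $O_w$. So the orbits of least degree in $X$ form an open subset of $X$. There are finitely many of them, so one is dense.
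\end{proof}

From now on we tacitly replace $M$ by $M/t^NM$ for $N$ large. Row scaling, column scaling and loop rotation all preserve $O_w$. Hence $I_w$ is homogeneous when $z_{ij}$ has weight $x_i-y_j$. We define $G_w$ to be the multidegree of $S/I_w$, that is, the torus-equivariant class of $X_w$. It does not depend on $N$. When $m=n$ and the window is a permutation, $X_w$ is the preimage of the matrix Schubert variety under reduction modulo $t$.

A \defn{padding} of $w$ is an element $\hat w$ for a larger size $m'\times n'$, whose matrix is $\left(\begin{smallmatrix}w&0\\0&0\end{smallmatrix}\right)$ plus entries in the new rows. We require the new exponents to exceed all exponents of $w$.

\begin{Lemma}\label{lem:padding}
If $\hat w$ is a padding of $w$, then $I_w=I_{\hat w}\cap S$.
\end{Lemma}

\begin{proof}
Let $N$ be the least new exponent. The Northwest $m\times n$ block of $g\hat wh$ is congruent to $g'wh'$ modulo $t^N$, where $g'$ and $h'$ are the Northwest blocks of $g$ and $h$. These blocks range over $\cB_-$ and $\cB_+$. By Lemma \ref{lem:orbits}(2), $O_{\hat w}$ projects onto $O_w$.
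\end{proof}

When $m=n$, the function $\bar w(i)=w(n+1-i)$ is an extended affine permutation, and reversing the rows turns $O_w$ into the Iwahori double coset of $\bar w$. We use the standard description of affine Schubert cells \cite{Fa} and of Bruhat order by rank functions \cite[Theorem 8.3.7]{BjB}:
\begin{itemize}
\item[($*$)] For $m=n$ and $u,w$ of the same degree, $X_u\subseteq X_w$ if and only if $\bar u\le\bar w$ in Bruhat order, if and only if $u\ge w$. In each degree, $\ell(w)$ is a constant minus the Coxeter length of $\bar w$.
\end{itemize}

\begin{Proposition}\label{prop:order}
For all $u,w\in W$, we have $X_u\subseteq X_w$ if and only if $u\ge w$.
\end{Proposition}

\begin{proof}
Rank is semicontinuous, which gives one direction. Suppose $u\ge w$. By Lemma \ref{lem:padding}, it suffices to find paddings with $X_{\hat u}\subseteq X_{\hat w}$.

First let $m=n$. By \eqref{eq:contribution}, for $p+q\gg0$ the difference $r_w(p,q)-r_u(p,q)$ equals $k=\deg u-\deg w$. In particular $k\ge0$. Pad to size $n+1$, using the new entry $t^N$ for $u$ and $t^{N+k}$ for $w$, with $N\gg0$. The new entry contributes at most $k$ more to $r_{\hat u}$ than to $r_{\hat w}$, and it contributes only where $p+q\gg0$. So $\hat u\ge\hat w$. The degrees agree, and ($*$) applies.

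If $m<n$, pad to size $n\times n$, with all new exponents equal to $N$ for $w$ and to $N+1$ for $u$. Comparing \eqref{eq:contribution} row by row gives $\hat u\ge\hat w$, and the square case applies.
\end{proof}

\begin{proof}[Proof that $A_w=G_w$]
We check the three rules for $(G_w)$.

(A1) Here the Rothe diagram is $\{(i,j):1\le i\le m,\ 1\le j<w(i)\}$, and $r_w$ vanishes on it. So $X_w$ lies in the coordinate subspace where these cells vanish. The codimensions agree, so $X_w$ is that subspace.

(A3) Moving every row of $\widetilde Z$ down one step is left multiplication by a matrix normalizing $\cB_-$. It carries $O_w$ to $O_{w^\downarrow}$. It identifies $M$ with the subspace $z_{11}=\dots=z_{1n}=0$, sending the cell $(i,j)$ to $(i+1,j)$. This gives the formula.

(A2) Put $u=ws_i$. Comparing rows $i$ and $i+1$ of the Rothe diagrams gives $\ell(u)=\ell(w)-1$. Let $GL_2$ act on rows $i,i+1$ of $Z$. Its lower triangular subgroup $B$ preserves $X_w$. The variety $GL_2\times^BX_w$ is closed in $\PP^1\times M$; let $\phi$ be its projection to $M$. The image of $\phi$ is closed and irreducible, and it is stable because $GL_2\,\cB_-$ is a group. It contains $u$ and has codimension at least $\ell(w)-1$. So it is $X_u$.

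We compute the fiber over $u$. Put $j=u(i)$, and let $g\in GL_2$ have first row $(\alpha,\beta)$. Up to row operations above row $i$, the quadrant of $\widetilde{gu}$ at $(i,j)$ is that of $\widetilde u$ with the $1$ at $(i,j)$ replaced by $\alpha$. Since $r_w(i,j)=r_u(i,j)-1$, the equations of $X_w$ force $\alpha=0$ scheme-theoretically. The fiber is thus a single reduced point. So the proper map $\phi$ is an isomorphism over a neighborhood of $u$ in $X_u$, and is birational onto $X_u$.

The class of $GL_2\times^BX_w$ restricts to $G_w$ and $s_iG_w$ over the two fixed points of $\PP^1$. Localization (see \cite{AF}) now gives $G_u=\partial_iG_w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basis}]
The substitution $|_u$ is restriction to the subtorus fixing the matrix $u$. So $G_w|_u=0$ when $u\notin X_w$. Also $G_w|_w$ is the product of the normal weights in Lemma \ref{lem:orbits}(2). Linear independence follows by triangularity.

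For spanning, fix a quadrant, and take the minor of $\widetilde Z$ on the rows and columns of the rooks of $w$ in that quadrant. At $Z=gwh$, the Cauchy--Binet formula shows that it is a product of diagonal entries of $g$ and $h$ modulo $t$. So it is nowhere zero on $O_w$. Its divisor on $X_w$ is then supported on the stable closed set $X_w\setminus O_w$, and is a sum of varieties $X_u$. Hence $G_w$ times the weight of this minor is an integer combination of classes $G_u$.

The weights obtained from the quadrants at $(i,w(i))$ and $(i-1,w(i))$ differ by $x_i-y_{w(i)}$. So the $\ZZ[y,\hbar]$-span of the $G_w$ is closed under multiplication by each $x_i$. It contains $G_{[1,\dots,m]}=1$.
\end{proof}

\section{Degeneration and co-transition}\label{sec:degeneration}

A term order on $S$ is \defn{antidiagonal} if
$$ z_{ij'}\,z_{i'j}>z_{ij}\,z_{i'j'}\qquad\text{whenever } i<i',\ j<j',\text{ and }(i,j)\text{ is positive.} $$
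One example is a graded reverse lexicographic order in which cells with smaller $ni+mj$ are cheaper. Applying the inequality repeatedly shows that a minor of $\widetilde Z$ whose antidiagonal squares are positive has their product as its leading term. Fix an antidiagonal order.

We use the following theorem of Knutson \cite{Kn09}, extended to all fields by Seccia \cite[\S2]{Se}. Let $f$ be a polynomial with squarefree leading term. Let $\cC_f$ be the smallest set of ideals that contains $(f)$ and is closed under sums, intersections, and colons by arbitrary ideals. Then every member of $\cC_f$ has a squarefree initial ideal. In particular each member is radical, and its minimal primes belong to $\cC_f$.

\begin{Proposition}\label{prop:squarefree}
Every finite intersection of ideals $I_w$ has a squarefree initial ideal.
\end{Proposition}

\begin{proof}
First let $m=n$. Write $\det Z=\sum_sf_st^s$. For $1\le k<n$, let $g_k$ be the Northwest $k\times k$ minor of $Z_0$. The terms of $f_s$ are indexed by the $w\in W$ of degree $s$. If $w(i)<w(i+1)$ for some $i\in\ZZ$, then exchanging these values periodically gives a larger term. So the leading term comes from the unique decreasing $w$:
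$$ \init f_s=\prod_{i=1}^nz_{i,\,n+1+s-i},\qquad \init g_k=\prod_{i=1}^kz_{i,\,k+1-i}. $$
(The first formula is like the one in \cite[Lemma 3]{SS}.) These monomials are squarefree and pairwise coprime. Put $f=g_1\cdots g_{n-1}f_0\cdots f_N$. Then $\cC_f$ contains each $(g_k)$ and each $(f_s)$ with $s\le N$. It suffices to show that every nonzero $I_w$ with $d=\deg w\le N$ lies in $\cC_f$.

The orbits of degree $d$ fill the open subset $f_d\ne0$ of $Y=V(f_0,\dots,f_{d-1})$. The components of $Y$ have codimension $d$. By coprimality of the leading terms, $Y\cap V(g_k)$ has codimension $d+1$. So no $g_k$ vanishes on a component of $Y$. On the other hand, $g_k$ vanishes on $O_w$ unless $r_w(k,k)=k$. The only element of degree $d$ with $r_w(k,k)=k$ for all $k<n$ is
$$ e=[1,\dots,n-1,\,n+dn]. $$
Hence $X_e$ is a component of $Y$ and contains every orbit of degree $d$. In particular $I_e\in\cC_f$, or $d=0$ and $I_e=0$.

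Now induct on $\ell(w)$ within degree $d$. If $\ell(w)=\ell(e)+1$, then some $g_k$ vanishes on $X_w$, so $X_w$ is a component of $X_e\cap V(g_k)$. Suppose $\ell(w)\ge\ell(e)+2$. Bruhat intervals are graded, and those of length two have two middle elements \cite[Theorem 2.2.6, Lemma 2.7.3]{BjB}. By ($*$) there are then distinct $u_1,u_2$ of degree $d$ with $e\le u_1,u_2<w$ and $\ell(u_1)=\ell(u_2)=\ell(w)-1$. So $X_w$ is a component of $X_{u_1}\cap X_{u_2}$. In both cases $I_w\in\cC_f$.

Finally let $m<n$, and let $\hat S$ be the coordinate ring for size $n\times n$. Order the monomials of $\hat S$ by first comparing their images under $z_{ij}\mapsto z_{\min(i,m),\,j}$ for $1\le i\le n$, and breaking ties by the reverse lexicographic order above. This order is antidiagonal and extends the given one. By Lemma \ref{lem:padding}, our ideal is $\hat I\cap S$ for a finite intersection $\hat I$ of ideals $I_{\hat w}$. Grade $\hat S$ by the number of variables from the new rows. Then $\hat I$ is homogeneous and $S$ is the part of degree zero. So $\init(\hat I\cap S)=\init(\hat I)\cap S$ is squarefree.
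\end{proof}

\begin{Lemma}\label{lem:section}
Let $c$ be an exposed rook of $w$. Then $I_w+(z_c)$ is radical and stable, and $z_c$ divides no minimal generator of $\init I_w$.
\end{Lemma}

\begin{proof}
Let $L$ be generated by the variables in the quadrant at $c$. It is a stable prime, hence some $I_u$. All its variables other than $z_c$ lie in $I_w$, and $z_c\notin I_w$. In particular $I_w+(z_c)=I_w+L$ is stable.

The ideals $\init(I_w\cap L)$ and $\init(I_w)\cap L$ have the same radical, because the first lies between $\init(I_w)L$ and the second. Both are squarefree by Proposition \ref{prop:squarefree}, so they are equal. Comparing Hilbert functions gives $\init(I_w+L)=\init(I_w)+L$, that is,
$$ \init\big(I_w+(z_c)\big)=\init(I_w)+(z_c). $$
This ideal is squarefree, so $I_w+(z_c)$ is radical. Since $z_c$ is a nonzerodivisor modulo the prime $I_w$, the same equation and a second comparison of Hilbert functions show that it is a nonzerodivisor modulo $\init I_w$.
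\end{proof}

For a finite set $E$ of positive cells, put $\fp_E=(z_c:c\in E)$.

\begin{Proposition}\label{prop:faces}
We have $\init I_w\subseteq\fp_E$ if and only if $\delta(E)\ge w$.
\end{Proposition}

\begin{proof}
Suppose $\delta(E)\not\ge w$. By Lemma \ref{lem:demazure}, the quadrant at some $(p,q)$ contains an antidiagonal of $r_w(p,q)+1$ elbows. The minor of $\widetilde Z$ on its rows and columns lies in $I_w$. The leading term of this minor is not in $\fp_E$.

For the converse, Proposition \ref{prop:order} reduces us to $w=\delta(E)$. Choose $N$ so that $E$ lies in the set $E_N$ of positive cells with $ni+mj<N$. We induct on $|E_N\setminus E|$.

If $E=E_N$, then $\fp_E$ is a stable prime $I_u$, and the rooks of $u$ are on elbows. Two elbows $(i,j),(i',j')$ with $i<i'$ and $j<j'$ can be traded for $(i,j'),(i',j)$, which are again elbows. Repeating this turns the rooks in any quadrant into an antidiagonal of elbows in that quadrant. So $r_u\le r_E=r_w$, and $I_w\subseteq I_u=\fp_E$.

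Otherwise let $c$ be an elbow cell with $ni+mj$ least, and put $E'=E\cup\{c\}\subseteq E_N$. Then $r_{E'}\le r_E$, so $I_w\subseteq I_{\delta(E')}$. By induction, $\init I_w\subseteq\fp_{E'}$. The quadrant at $c$ contains no other elbow, and $r_w=r_E$, so $c$ is an exposed rook of $w$. By Lemma \ref{lem:section}, no minimal generator of $\init I_w$ involves $z_c$. Hence $\init I_w\subseteq\fp_E$.
\end{proof}

\begin{proof}[Proof of the formula in Theorem \ref{thm:groebner}, and of Theorem \ref{thm:main}]
The squarefree ideal $\init I_w$ is the intersection of its minimal primes. By Proposition \ref{prop:faces}, these are the $\fp_E$ with $E$ minimal subject to $\delta(E)\ge w$. Such an $E$ equals $E^\circ$, so it is a pipe dream for some $u\ge w$, and $|E|=\ell(u)$ by Lemma \ref{lem:count}. The initial ideal of a prime is equidimensional \cite{KS}, so $\ell(u)=\ell(w)$. As $X_u\subseteq X_w$, this forces $u=w$.

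Conversely, if $D\in\PD(w)$, then $\fp_D$ contains $\init I_w$ and has height $\ell(w)$. So it is a minimal prime. This proves the formula. Taking multidegrees gives $G_w=C_w$, and we already know that $G_w=A_w$.
\end{proof}

\begin{proof}[Proof of the co-transition formula]
By Theorem \ref{thm:main} we may take $P=G$. Put $c=(i,w(i))$. The hyperplane section $X_w\cap V(z_c)$ has class $(x_i-y_{w(i)})G_w$. By Lemma \ref{lem:section} it is reduced and stable. So its components are the $X_u\subset X_w$ with $\ell(u)=\ell(w)+1$ on which $z_c$ vanishes. For $u\ge w$, the only possible rook of $u$ in the quadrant at $c$ is $c$ itself. Thus $z_c$ vanishes on $X_u$ exactly when $u(i)\ne w(i)$.
\end{proof}

\begin{Remark}
We have not exhibited a Gr\"obner basis, and the obvious candidate fails. Take $m=2$, $n=3$ and $w=[1,8]$, so that $\ell(w)=4$. The coefficients of minors of $Z$ that lie in $I_w$ are the coefficients of $t^0$ and $t^1$ in the $2\times2$ minors. Their leading terms are $z_{2a}z_{1b}$ and $z_{2b}z_{1,a+3}$ for $1\le a<b\le3$. All of these lie in $(z_{21},z_{22},z_{23})$, which has height only $3$.
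\end{Remark}

\section{Shellability, nonreduced pipe dreams, and $K$-classes}\label{sec:K}

For a cell $c=(i,j)$, put $\xi_c=\exp(y_j-x_i)$. The $K$-theoretic families are the following.
\begin{enumerate}
\item $A'_w$ is defined by (A1)--(A3), with each factor $x_i-y_j$ replaced by $1-\xi_{ij}$ and with $\partial_i$ replaced by
$$ \pi_iP=\frac{P-\exp(x_{i+1}-x_i)\,s_iP}{1-\exp(x_{i+1}-x_i)}. $$
\item $C'_w=\sum_E(-1)^{|E|-\ell(w)}\prod_{c\in E}(1-\xi_c)$. The sum is over the \defn{nonreduced pipe dreams} for $w$. These are the finite sets $E$ with $\delta(E)=w$ such that, in the labeling from the proof of Lemma \ref{lem:demazure}, no cross receives $\infty$ on both incoming edges.
\item $G'_w$ is the $K$-polynomial of $S/I_w$, where $z_c$ has character $\xi_c$. Equivalently, it is the equivariant class of the structure sheaf of $X_w$.
\end{enumerate}

For $D\in\PD(w)$, let $\Des(D)$ be the set of elbow cells whose West label is strictly greater than their South label. It is finite, since each pipe meets finitely many positive squares. By the labeling rules, the nonreduced pipe dreams $E$ with $E^\circ=D$ are the sets with $D\subseteq E\subseteq D\cup\Des(D)$. Hence
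\begin{equation}\label{eq:Cprime}
C'_w=\sum_{D\in\PD(w)}\ \prod_{c\in D}(1-\xi_c)\prod_{c\in\Des(D)}\xi_c.
\end{equation}

The next lemma is a cylindric version of the existence and uniqueness of positive distinguished subexpressions \cite{MR}. The usual greedy algorithm starts at the end of a word. Here there is no end, so we pass to a limit.

\begin{Lemma}\label{lem:greedy}
Let $\delta(E)\ge w$. Exactly one $D\in\PD(w)$ satisfies $D\subseteq E$ and $\Des(D)\cap E=\emptyset$. It has $h^D_p\ge h^{D'}_p$ everywhere, for all $p$ and all $D'\in\PD(w)$ with $D'\subseteq E$.
\end{Lemma}

\begin{proof}
At each square define
$$ \Phi(h)=\begin{cases}\min(\hnw,\hse)&\text{at a cross of the tiling }E,\\ \hne-1&\text{at an elbow of the tiling }E.\end{cases} $$
This is monotone in $h$. The heights of any pipe dream $D\subseteq E$ satisfy $\hsw\le\Phi(h)$. By \eqref{eq:turn} and \eqref{eq:min}, equality holds at every square and for every $p$ exactly when $\Des(D)\cap E=\emptyset$.

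\smallskip
\emph{Maximality and uniqueness.} Let $D$ give equality, and suppose that $h^{D'}_p>h^D_p$ at some vertex. Walk from this vertex as follows. If the square to its Northeast is an elbow of $E$, step diagonally across that square. Otherwise step North or East, choosing a step along which $h^D_p$ is constant. The difference $h^{D'}_p-h^D_p$ never decreases, so it stays positive. By \eqref{eq:boundary}, the walk avoids the corners of negative squares. By \eqref{eq:height}, the count $k_p$ for $D$ is positive all along the walk.

By periodicity there is a constant $K$ such that pipe $a$ of $D$ meets positive squares only in rows greater than $a-K$. A pipe counted by $k_p\vx{a,b}$, at a vertex of the walk, enters a positive square in row $a-1$. So $k_p\le K$ along the walk. Now $k_p$ increases by $1$ at each North step and is unchanged by the other steps. Hence there are finitely many North steps.

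Every row consists of elbows far to the East. So for some $a_0$, the walk steps diagonally across an elbow $(a,b_a)$ in every row $a\le a_0$, and $b_{a-1}>b_a$. These squares are also elbows of $D$, and they form a barrier: a pipe starting in a row $a'\le a_0$ leaves each row $a\le a'$ in a column at most $b_a$. The finitely many pipes with labels in $(a_0,p]$ eventually run North in fixed columns. Therefore $k_p\vx{a,b_a}=0$ for $a\ll0$, a contradiction.

So $h^D_p\ge h^{D'}_p$. Heights determine labels, and labels determine the pipe dream, so uniqueness follows.

\smallskip
\emph{Existence.} By Proposition \ref{prop:faces} and the formula in Theorem \ref{thm:groebner}, there is some $D'\in\PD(w)$ contained in $E$. For $\theta\in\ZZ$, keep the labels of $D'$ on all edges of squares of time at least $\theta$. Extend them backward in time by this rule: at an elbow of $E$ the labels turn, and at a cross of $E$ the smaller outgoing label goes on the West edge.

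Let $h^\theta_p$ be the height of this labeling, normalized to agree with $h^{D'}_p$ on the squares where the labels were kept. At all earlier squares it satisfies $\hsw=\Phi(h)$. We claim that at every vertex $\vx{a,b}$,
\begin{equation}\label{eq:sandwich}
h^{D'}_p\le h^\theta_p\le h^{\theta+1}_p\le\min\big(p+1-a,\ r_w(p,b)\big).
\end{equation}
The first two inequalities follow by backward induction on time, since $\Phi$ is monotone. For the third, recall that heights weakly increase to the East and to the North. Far in those directions, $h^{\theta+1}_p$ equals $h^{D'}_p$, whose values there are $p+1-a$ and $r_w(p,b)$ respectively.

So for each $p$ the heights stabilize pointwise as $\theta\to\infty$. The outer terms of \eqref{eq:sandwich} agree when $a>p$, so labels at most $p$ occur only in rows at most $p$. Hence the labels converge in $\ZZ\cup\{\infty\}$, and the limit obeys the backward rule at every square. Applying $\tau$ shifts $\theta$ by $m+n$ and the labels by $m$, so the limit is compatible with $\tau$. By \eqref{eq:boundary} and \eqref{eq:sandwich}, it agrees with the labeling of $D'$ on all edges of negative squares.

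Let $D$ be the set of cells of $E$ at which the two limit labels are distinct and pass straight through. The limit labels are constant along the strands of $D$, and pipe $a$ carries the label $a$. Every other strand comes from the far South, so it carries $\infty$. The backward rule now says that $D$ is a pipe dream with $\Des(D)\cap E=\emptyset$. Its pipes leave in the same columns as those of $D'$, so $D\in\PD(w)$.
\end{proof}

\begin{proof}[Proof of shellability, and that $C'_w=G'_w$]
The faces of the complex of $\init I_w$ are the complements of the sets $E$ with $\delta(E)\ge w$. Complements are taken in a large finite set of cells. List $\PD(w)$ so that $D$ precedes $D'\ne D$ whenever $h^D_p\ge h^{D'}_p$ for all $p$. By Lemma \ref{lem:greedy}, $D$ is the first pipe dream in the list that is contained in $E$ exactly when $D\subseteq E$ and $E\cap\Des(D)=\emptyset$.

This says that the list is a shelling, with restriction sets $\Des(D)$. Therefore $S/\init I_w$ is Cohen--Macaulay, and so is $S/I_w$. The $K$-polynomial read off from this shelling is the right side of \eqref{eq:Cprime}.
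\end{proof}

\begin{proof}[Proof that $X_w$ is normal]
We induct on $m$. Let $c$ be an exposed rook. A Noetherian domain $R$ is normal if it has a nonzero element $z$ with $R/zR$ reduced and $R[1/z]$ normal, by Serre's criterion. By Lemma \ref{lem:section}, it therefore suffices to treat $X_w\setminus V(z_c)$.

Shift the rows and columns of $\widetilde Z$ to move $c$ to $(1,1)$. This identifies $X_w$ with an orbit closure in some $t^{-N}M$. On it the first row and column of $Z$ have entries in $\cO$, and $z_c\ne0$ says that the Northwest entry $\zeta$ is a unit. Such a matrix factors uniquely as
$$ Z=\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix}\begin{pmatrix}\zeta&0\\0&Z'\end{pmatrix}\begin{pmatrix}1&\beta\\0&1\end{pmatrix}, $$
with $\gamma$ and $\beta$ over $\cO$. The outer factors lie in $\cB_-$ and $\cB_+$. So the orbit of $Z$ determines, and is determined by, the orbit of $Z'$. It follows that
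$$ X_w\setminus V(z_c)\cong\cO^\times\times\cO^{m+n-2}\times X', $$
compatibly with truncation at a high power of $t$. Here $X'$ is a point if $m=1$. Otherwise $t^NX'$ is one of our orbit closures in size $(m-1)\times(n-1)$, and is normal by induction. This completes the proof of Theorem \ref{thm:groebner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
It remains to check the three rules for $(G'_w)$. The arguments for (A1) and (A3) in \S\ref{sec:G} identify varieties inside coordinate subspaces, so they apply unchanged.

For (A2), let $\phi:\widetilde X=GL_2\times^BX_w\to X_u$ be the proper birational map from \S\ref{sec:G}. Since $X_u$ is normal, $\phi_*\cO_{\widetilde X}=\cO_{X_u}$. The sheaf $\cO_{\widetilde X}$ is a quotient of the structure sheaf of $\PP^1\times M$, which has no $R^1$ over $M$, and $R^1$ is right exact for this projection. So the higher direct images of $\cO_{\widetilde X}$ vanish. Localization on $\PP^1$ in $K$-theory gives $G'_u=\pi_iG'_w$.
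\end{proof}

\end{document}
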